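\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ra}{\rightarrow}
\newcommand{\oa}{{\diamondsuit}}
\newcommand{\ca}{{\bar{\diamondsuit}}}
\newcommand{\rev}{\mathrm{rev}}

\title{A short proof that visible brackets stay invisible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kopczy\'nski proved that one cannot decide whether two visibly pushdown
languages are separated by a regular language, even if they consist of binary
trees written with a single pair of brackets. The hard step of his proof hides
the shape of a tree from a finite automaton, by means of padding words found
with a computer. We show that, once every letter is wrapped in a small tree of
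its own, plain runs of brackets do the same job. The hard step becomes a
one-line calculation, and the theorem follows from the halting problem by
textbook methods.
\end{abstract}

\section{Introduction}

A finite automaton cannot, in general, recognize a context free language. It
may still be able to tell two such languages apart, by accepting every word of
the first and no word of the second. Szymanski and Williams \cite{szymanski}
showed that the existence of such an automaton is undecidable; see also
\cite{hunt}.

Many questions about context free languages, disjointness among them, become
decidable when each word displays its tree structure with brackets. This is the
setting of \emph{visibly pushdown languages} \cite{visibly}. Kopczy\'nski
\cite{kop} proved that separability is an exception. His theorem holds already
for binary trees with one kind of bracket, and this is the form that we prove
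here.

We know of four earlier approaches. Kopczy\'nski adds brackets and dummy leaves
to two context free grammars, and shows that the brackets are of no help to a
separator. To this end he exhibits three words, built from nested idempotent
powers and found by a computer program, and verifies four identities between
them. He also sketches an easier argument, which needs nodes of other arities.
Boja\'nczyk \cite{boj} extends the same reduction to deterministic tree-walking
automata, and replaces the calculation by the Rotation Lemma, which he takes
from the proof that these automata cannot be determinized \cite{bc}. Barcel\'o,
Figueira and Morvan \cite{bfm} obtain undecidability for visibly pushdown
automata which first only push and then only pop. They go through colorings of
automatic graphs, using reversible Turing machines, recursive inseparability,
and the Erd\H{o}s--Hajnal theorem on shift graphs. Finally, Bednarczyk
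\cite{bed} derives the undecidability of XML-streamability from Slobodskoi's
theorem on finite groups, and notes that this implies the result for visibly
pushdown languages. Each of the last three papers proves further results, which
we do not recover.

In this paper we keep Kopczy\'nski's reduction and his plan of padding the
input, and remove the difficulty from the correctness proof. Our contribution
is a different padding, for which no identities have to be searched for or
imported. The only pumping we need is that a finite automaton confuses two
suitable runs of \emph{one repeated letter}. We also include a full proof of
the theorem of Szymanski and Williams, so that the argument depends on nothing
beyond a first course in automata theory.

\section{Preliminaries}

We use the standard notions of a deterministic finite automaton (DFA) and a
context free grammar (CFG) \cite{hu79}. A CFG is in \emph{Chomsky normal form}
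if its productions have the forms $X \ra YZ$ and $X \ra t$, where $Y$ and $Z$
are non-terminals and $t$ is a terminal. Any CFG which does not generate the
empty word $\epsilon$ can be effectively put in this form.

Given a DFA $A$, write $u \equiv v$ if the words $u$ and $v$ induce the same
map on the states of $A$. This equivalence is compatible with concatenation,
and $A$ gives the same answer on equivalent words. If $A$ has $s$ states and
$\omega = s!$, then
\begin{equation}\label{pump}
x^{\omega} \equiv x^{2\omega} \qquad \text{for every letter } x.
\end{equation}
Indeed, after reading $\omega \geq s$ copies of $x$ from any state, $A$ is on
a cycle of $x$-transitions, and the length of this cycle divides $\omega$.

Let $\oa$ and $\ca$ be an opening and a closing bracket, not in the alphabet
$\Sigma$. As in \cite{kop}, a \emph{binary flattened tree grammar} (BFG) is a
CFG whose productions have the forms
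\[
X \ra t, \qquad X \ra \oa\ca, \qquad X \ra \oa YZ \ca,
\]
where $t \in \Sigma$ and $Y,Z$ are non-terminals. Such grammars generate
visibly pushdown languages, with $\oa$ pushing and $\ca$ popping.

\begin{definition}
A language $R$ \emph{separates} $L_1$ from $L_2$ if $L_1 \subseteq R$ and
$L_2 \cap R = \emptyset$. If some regular language does so, $L_1$ and $L_2$ are
\emph{separable}.
\end{definition}

\begin{problem}[CFG-SEPARABILITY] {\ }

{\bf INPUT} CFGs $G_1$, $G_2$ in Chomsky normal form, with
$L(G_1) \cap L(G_2) = \emptyset$

{\bf OUTPUT} Whether $L(G_1)$ and $L(G_2)$ are separable
\end{problem}

\begin{theorem}[Szymanski and Williams \cite{szymanski}]\label{cfg}
{\bf CFG-SEPARABILITY} is undecidable.
\end{theorem}

The following argument is the known one, sketched in \cite{kop}. A reader who
knows the theorem may skip it.

\begin{proof}
We reduce from the halting problem. Let $M$ be a deterministic Turing machine,
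with configurations written as words over an alphabet $\Gamma$, and let
$c_1 \vdash c_2 \vdash \cdots$ be its run on the empty input. Let $\Sigma$
consist of $\Gamma$ and two new letters $\#$ and $a$. The languages
\[
P = \{u \# v^\rev \# : u \vdash v\}, \qquad
Q = \{u^\rev \# v \# : u \vdash v\}
\]
are effectively context free \cite[Section 8.6]{hu79}, and hence so are
\[
L_1 = \bigcup_{k \geq 1} P^k a^k, \qquad
L_2 = \bigcup_{k \geq 1} c_1 \#\, Q^{k-1}\, \Gamma^* \#\, a^{2k}.
\]
In both unions, a word of index $k$ has $2k$ letters $\#$. Thus $L_1$ and $L_2$
are disjoint, and neither contains $\epsilon$. Let
$h_j = c_1 \# c_2^\rev \# c_3 \# \cdots$ list the first $j$ configurations of
the run, if there are that many, each followed by $\#$ and every second one
reversed. In particular, $h_0 = \epsilon$.

If $M$ does not halt, then no DFA separates $L_1$ from $L_2$, since by
\eqref{pump} it gives the same answer on $h_{2\omega} a^{\omega} \in L_1$ and
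$h_{2\omega} a^{2\omega} \in L_2$.

If $M$ halts, there are finitely many words $h_j$. Let $j(w)$ be the largest
$j$ such that $h_j$ is a prefix of $w$. Since $M$ is deterministic, a factor
from $P$ or $Q$ whose first configuration is $c_j$ has $c_{j+1}$ as its second,
so the prefix $h_{j(w)}$ cannot end in the middle of such a factor. Hence for
$w \in L_1$ the number $j(w)$ is even, while for $w \in L_2$ it is odd unless
$w$ has the form $h_j a^j$. No word of $L_1$ has this form. Therefore the
regular language
\begin{equation}\label{separator}
\{w : j(w) \text{ is even}\} \setminus \{h_j a^j : h_j \text{ is defined}\}
\end{equation}
separates $L_1$ from $L_2$.
\end{proof}

\begin{problem}[BFG-SEPARABILITY] {\ }

{\bf INPUT} BFGs $G_1$, $G_2$ with $L(G_1) \cap L(G_2) = \emptyset$

{\bf OUTPUT} Whether $L(G_1)$ and $L(G_2)$ are separable
\end{problem}

We can now state the theorem to be proved.

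\begin{theorem}[Kopczy\'nski \cite{kop}]\label{main}
{\bf BFG-SEPARABILITY} is undecidable.
\end{theorem}

\section{Proof}

We start with the construction from \cite{kop}. Let $G$ be a grammar over
$\Sigma$ in Chomsky normal form. Add a new non-terminal $E$, the production
$E \ra \epsilon$, and the productions $X \ra XE$ and $X \ra EX$ for every
non-terminal $X$, including $E$. The language does not change, since the only
terminal word derived from $E$ is $\epsilon$. Now enclose in brackets every
right-hand side which is not a terminal. The result is a BFG $G'$, with the
productions
\begin{align*}
&X \ra t && \text{for each production $X \ra t$ of $G$,}\\
&X \ra \oa YZ \ca && \text{for each production $X \ra YZ$ of $G$,}\\
&X \ra \oa XE \ca, \quad X \ra \oa EX \ca && \text{for each non-terminal $X$,}\\
&E \ra \ell && \text{where $\ell = \oa\ca$.}
\end{align*}
By construction $\pi(L(G')) = L(G)$, where the homomorphism $\pi$ erases the
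brackets.

Let $G_1, G_2$ be an instance of {\bf CFG-SEPARABILITY}. The languages
$L(G'_1)$ and $L(G'_2)$ are disjoint, because their images under $\pi$ are. If
a regular language $R$ separates $L(G_1)$ from $L(G_2)$, then the regular
language $\pi^{-1}(R)$ separates $L(G'_1)$ from $L(G'_2)$. So Theorem
\ref{main} will follow from Theorem \ref{cfg} once we prove the converse.

\begin{theorem}\label{converse}
Separability of $L(G'_1)$ and $L(G'_2)$ implies separability of $L(G_1)$ and
$L(G_2)$.
\end{theorem}

Fix a DFA $A$ whose language separates $L(G'_1)$ from $L(G'_2)$, and take
$\equiv$ and $\omega$ as in \eqref{pump}. Let
\[
m = (\ell\,\ca)^{\omega-1}\, (\oa\,\ell)^{\omega-1},
\]
and define the \emph{padding} of a letter, and of a non-empty word over
$\Sigma$, by
\[
T(t) = \oa^\omega\, t\, m\, \ell\, \ca^\omega, \qquad
T(t_1 t_2 \cdots t_n) = T(t_1)\, m\, T(t_2)\, m \cdots m\, T(t_n).
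\]

\begin{lemma}\label{key}
Let $G$ be $G_1$ or $G_2$. If a non-terminal $X$ derives $w \in \Sigma^+$ in
$G$, then in $G'$ it derives a terminal word equivalent to $T(w)$.
\end{lemma}

Theorem \ref{converse} follows at once. By the lemma, $A$ accepts $T(w)$ for
every $w \in L(G_1)$, and rejects $T(w)$ for every $w \in L(G_2)$. So
$\{w \in \Sigma^+ : A \text{ accepts } T(w)\}$ separates $L(G_1)$ from
$L(G_2)$. This language is regular: an automaton for it simulates $A$ on $T(t)$
when it reads the first letter $t$, and on $m\,T(t)$ when it reads any later
letter $t$.

\begin{proof}[Proof of Lemma \ref{key}]
Consider any binary production $X \ra \oa YZ \ca$ of $G'$. Attaching
$\omega-1$ dummy leaves to the right of $Y$, and as many to the left of $Z$,
gives
\[
Y \ra^* \oa^{\omega-1}\, Y\, (\ell\,\ca)^{\omega-1}, \qquad
Z \ra^* (\oa\,\ell)^{\omega-1}\, Z\, \ca^{\omega-1},
\]
and therefore
\begin{equation}\label{stretch}
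X \ra^* \oa^\omega\, Y\, m\, Z\, \ca^\omega.
\end{equation}

We use induction on the derivation of $w$ in $G$. If it is the single step
$X \ra t$, apply \eqref{stretch} to the production $X \ra \oa XE \ca$, and then
use $X \ra t$ and $E \ra \ell$. This derives $T(t)$ itself.

Otherwise the derivation starts with $X \ra YZ$, where $Y$ derives $u$, $Z$
derives $v$, and $w = uv$. By \eqref{stretch} and the induction hypothesis, $X$
derives in $G'$ a word equivalent to
\[
\oa^\omega\, T(u)\, m\, T(v)\, \ca^\omega \;\equiv\; T(u)\, m\, T(v) \;=\; T(w).
\]
The equivalence holds by \eqref{pump}, because $T(u)$ begins with $\oa^\omega$
and $T(v)$ ends with $\ca^\omega$.
\end{proof}

\section{Why wrap the letters?}

According to \eqref{stretch}, a node of a derivation tree may combine the words
of its children by the operation $x * y = \oa^\omega x\, m\, y\, \ca^\omega$.
The shape of the tree is hidden if this operation is associative up to
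$\equiv$; this way of seeing the task is Boja\'nczyk's \cite{boj}.

Both \cite{kop} and \cite{boj} use an operation which is associative on
\emph{all} arguments. In \cite{kop} it has the form $e_L\, x\, e\, y\, e_R$,
where
\[
e_L e_L \equiv e_L, \qquad e_R e_R \equiv e_R, \qquad
e\, e_L \equiv e, \qquad e_R\, e \equiv e.
\]
Our words $e_L = \oa^\omega$, $e = m$, $e_R = \ca^\omega$ satisfy the first two
identities, but in general not the last two. For example, when $\omega > 1$, an
automaton can tell $m\,\oa^\omega$ from $m$ by the last letter.

However, the last two identities are needed only because a bare letter, unlike
a larger subtree, does not begin with $e_L$ and end with $e_R$. We replace the
letter $t$ by $T(t) = t * \ell$, which does. Every argument of $*$ then begins
with $\oa^\omega$ and ends with $\ca^\omega$. On such arguments
$x * y \equiv x\,m\,y$, and this operation is plainly associative.

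\section{Conclusion}

The proof never looks inside $m$ or $\ell$. It therefore also covers the more
explicit encodings of binary trees discussed in \cite{kop}, where the empty
leaf has its own symbol and a comma is written between siblings. One takes
$\ell$ to be that symbol, and all the commas in \eqref{stretch} become part
of $m$.

The proof also applies to smaller classes of separators. If $M$ does not halt,
the two resulting BFG languages have no regular separator. If $M$ halts, they
are separated by the inverse image of \eqref{separator} under $\pi$. The
language \eqref{separator} is a Boolean combination of finitely many singletons
and languages $h_j\Sigma^*$, so it is definable in first-order logic with
order. So is its inverse image, by restricting the quantifiers to positions
labeled in $\Sigma$. Hence separability of BFG languages is undecidable for
every class of regular separators which contains the first-order definable
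languages. This includes the first-order case stated in \cite{kop}.

\end{document}
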